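\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\RE}{\mathsf{RE}}
\newcommand{\coRE}{\mathsf{coRE}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Lock}{\mathrm{Lock}}
\newcommand{\start}{\mathrm{start}}
\newcommand{\tK}{\widetilde{K}}
\newcommand{\tY}{\widetilde{Y}}

\begin{document}
\title{Knottedness in the universal cover is undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A null-homotopic knot in a 3-manifold $Y$ lifts to a link in the universal
cover of $Y$. We show that no algorithm can decide whether every finite
sublink of this link is trivial. This holds for each fixed compact
orientable $Y$ whose fundamental group is not virtually free, virtually
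solvable, or virtually a surface group. Examples are the closed orientable
hyperbolic 3-manifolds and the exteriors of all non-trivial knots. In
contrast with the results of Hass, Lagarias, and Pippenger and of Kuperberg
for knots in $S^3$, triviality has no certificates of any length, and there
is no computable bound on the length of a certificate of knottedness.
\end{abstract}

\section{Introduction}

Whether a knot in $S^3$ is trivial can be decided \cite{Haken}, and either
answer has a short proof. Hass, Lagarias, and Pippenger \cite{HLP} placed
unknottedness in $\NP$. Kuperberg \cite{Kup} did the same for knottedness
under the generalized Riemann hypothesis, using finite quotients of the knot
group. He also asked how far knot groups can be programmed. We show that
knots can be programmed well enough to make a triviality problem
undecidable, once they are lifted to a covering space.

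Let $Y$ be a compact, connected, orientable 3-manifold with universal cover
$\tY$, and let $K$ be a tame, null-homotopic knot in the interior of $Y$.
Its preimage $\tK \subset \tY$ is a link with one closed component for each
element of $\pi_1(Y)$. We call $\tK$ \emph{finitely trivial} if each of its
finite sublinks is trivial, meaning that the sublink bounds disjoint disks.
If $\tK$ is pictured as chain mail, the condition is that no finite set of
rings holds together.

\begin{theorem}\label{th:main}
Fix $Y$, and suppose that $\pi_1(Y)$ is not virtually free, not virtually
solvable, and not virtually the group of a closed surface. Then the problem
of whether a given null-homotopic knot $K \subset Y$ has a finitely trivial
lift is $\coRE$-complete. In particular, it is undecidable.
\end{theorem}

The hypothesis holds for the exterior of any non-trivial knot $J \subset
S^3$, such as the trefoil. In that case the input is an ordinary
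two-component link $J \cup K$, and $\tK$ is a link in $\R^3$. Completeness
for $\coRE$ implies that finite triviality cannot be certified in general,
however long the certificates are allowed to be. (See
Section~\ref{s:classes}.)

The usual sources of undecidability in topology are absent here. The
manifold is fixed, its group has a solvable word problem, and each finite
sublink can be tested. The stronger demand that a component of $\tK$ bound a
disk missing all of the others is also decidable, since by Dehn's lemma it
says that $K$ is the unknot in $Y$. The two notions already differ for an
infinite chain of rubber bands, each finite piece of which unravels from one
end.

The proof has two parts. In the topological part, we build $\tK$ from rings
that come open when prescribed sets of other rings are out of the way. A
finite sublink then falls apart unless it contains a set of rings that hold
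each other shut, which we call a \emph{lock}. A lock is detected by
homomorphisms to the alternating group $A_5$.

In the algebraic part, we show that the existence of a lock is undecidable.
The obstacle is homogeneity: all rings of a given type obey the same rule, so
there is no origin at which to start a computation or test a counter for
zero. We view a lock as a strategy that keeps a token in a bounded part of
$\pi_1(Y)$. Each false claim about a computation displaces the token, and a
free product structure prevents the displacements from cancelling.

We make no progress on whether unknottedness in $S^3$ can be decided in
polynomial time. We also do not settle the case of doubly periodic links,
although Theorem~\ref{th:defect} covers links that are doubly periodic
outside of one ball.

\subsection{Related work}

Lackenby \cite{Lac} proved without any hypothesis that knottedness is in
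$\NP$. Baldwin and Sivek \cite{BS} showed that Kuperberg's argument, and its
extensions to other recognition problems, need only a zero-free half-plane
for Dedekind zeta functions, a proof of which has been announced. Irmer
\cite{Irmer} found undecidable problems about curves in covers of surfaces.
There the undecidability comes from the choice of deck group. Isotopy of
periodic links is studied by Kotorii, Mahmoudi, Matsumoto, and Yoshida
\cite{KMMY}.

Using commutators to prescribe when a link falls apart is an old idea; see
Debrunner \cite{Deb} and the picture-hanging puzzles of Demaine et al.\
\cite{Dem}. Brunnian links are the basis of the proofs, by Koenig and
Tsvietkova \cite{KT} and by de Mesmay, Rieck, Sedgwick, and Tancer
\cite{MRST}, that finding a large trivial sublink of a finite link is
$\NP$-hard. Lemma~\ref{l:word} combines this idea with that of computing by
commutators in a finite simple group, due to Maurer and Rhodes \cite{MR}.

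Locks correspond to finite fixed points in bootstrap percolation; compare
Salo, Theyssier, and T\"orm\"a \cite{STT}. The audit in Lemma~\ref{l:direct}
follows the use of one stack and one counter in the energy games of Abdulla
et al.\ \cite{Abd}. Kari \cite{Kari} and Margenstern \cite{Marg} simulated
machines in the hyperbolic plane by means of tilings.

\section{Computability classes}\label{s:classes}

A decision problem is in $\RE$ if some algorithm halts on exactly its
yes-instances. Equivalently, the yes-instances have certificates that an
algorithm can check. Thus $\RE$ is what remains of the definition of $\NP$
when all bounds on length and time are dropped. The class $\coRE$ consists of
the negations of problems in $\RE$. Hardness and completeness will refer to
computable many-one reductions. The halting problem is $\RE$-complete and is
not in $\coRE$, so a $\coRE$-complete problem is not in $\RE$.

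A \emph{two-counter machine} is a finite deterministic program that acts on
two non-negative integers, both initially zero. It can increment a counter,
branch on whether a counter is zero, decrement a positive counter, or halt.
Minsky \cite{Minsky} showed that such machines simulate Turing machines. By
simulating a step counter as well, we can arrange that \emph{a machine that
does not halt has unbounded counters}. We only consider machines produced in
this way. Halting is $\RE$-hard for them.

A finite automaton is \emph{trim} if each of its states lies on a path from
the initial state to an accepting state. Every non-empty regular language is
accepted by a trim automaton.

\section{Algebra}

All groups in this section are finitely generated.

\subsection{Locks}

A \emph{rule system} over a group $\Gamma$ is a set $V$ of \emph{gates}, on
which $\Gamma$ acts freely with finitely many orbits, together with a finite
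family of non-empty finite subsets of $V$ for each gate. These subsets are the
\emph{options} of the gate, and they must be assigned equivariantly. We write
$V = \Gamma \times Q$ with $Q$ finite, and we call $\gamma$ the
\emph{position} and $q$ the \emph{state} of the gate $(\gamma,q)$. The system
is described by listing the options of the gates $(1,q)$.

A set $S \subseteq V$ \emph{supports} a gate if it contains one of the
options of that gate. A \emph{lock} is a non-empty finite set that supports
each of its members. Let $\Lock(\Gamma)$ be the problem of whether a given
rule system over $\Gamma$ has a lock.

We will use the following game. A token sits at a gate. The \emph{prover}
chooses an option of that gate, the \emph{refuter} moves the token to a
member of the option, and they repeat. If $S$ is a lock, then by fixing one
option in $S$ for each member of $S$, the prover keeps the token in $S$
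forever. A gate with a single option is a move for the refuter alone. A gate
whose options are singletons is a move for the prover alone.

\begin{lemma}\label{l:sub}
Suppose that $\Gamma$ contains a copy of a finite-index subgroup $\Lambda_0$
of $\Lambda$. Then $\Lock(\Lambda)$ reduces to $\Lock(\Gamma)$.
\end{lemma}

\begin{proof}
A rule system $V$ over $\Lambda$ is also one over $\Lambda_0$. The induced
system $\Gamma \times_{\Lambda_0} V$ is a disjoint union of copies of $V$, so
it has a lock if and only if $V$ does. Since the groups are fixed, its
description can be computed with a fixed coset table.
\end{proof}

\subsection{Free products}

Let $H$ be a group with a regular language of \emph{normal forms}, by which
we mean words in the generators, exactly one for each element. A subset of
$H$ is \emph{regular} if its normal forms are a regular language. A
\emph{walker} on $H$ consists of a finite set of states, an initial state
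$p_0$, a partition
\[ H = R_1 \sqcup \cdots \sqcup R_m \]
into non-empty regular sets, and a rule $(p,j) \mapsto (h_{p,j},p'_{p,j})$.
The walker starts at $1 \in H$. When it is at $h \in R_j$ in state $p$, it
moves to $hh_{p,j}$ and enters the state $p'_{p,j}$. It is \emph{bounded} if
it visits only finitely many elements of $H$.

A walker can sense its position relative to $1$, and a rule system cannot.
The next lemma makes up for this.

\begin{lemma}\label{l:free}
Boundedness of walkers on $H$ reduces to $\Lock(H * H)$.
\end{lemma}

\begin{proof}
Call the two factors $H_0$ and $H_1$, and let $h^{(\epsilon)} \in
H_\epsilon$ be the copy of $h \in H$. Let $\mathcal A_j$ be a trim automaton
for the normal forms of $R_j$. The rule system has the following gates, for
$\gamma \in H_0 * H_1$ and $\epsilon \in \{0,1\}$.
\begin{enumerate}
\item A \emph{start gate} $(\gamma,\start)$ has the single option
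\[ \{(\gamma,(0,p_0)),\ (\gamma,(1,p_0))\}. \]
\item A \emph{run gate} $(\gamma,(\epsilon,p))$ has the option
\[ \{(\gamma h_{p,j}^{(\epsilon)},(\epsilon,p'_{p,j})),\
(\gamma,(\epsilon,j,s))\} \]
for each $j$ and each accepting state $s$ of $\mathcal A_j$.
\item A \emph{return gate} $(\gamma,(\epsilon,j,s))$ has the option
$\{(\gamma (a^{(\epsilon)})^{-1},(\epsilon,j,s'))\}$ for each transition $s'
\xrightarrow{a} s$ of $\mathcal A_j$. If $s$ is the initial state, it also has
the option $\{(\gamma,\start)\}$.
\end{enumerate}
At a run gate, the prover claims that the walker is in $R_j$. The refuter
either accepts the claim, and the walker takes a step, or challenges it. After
a challenge, the prover spells the normal form of some element of $R_j$
backwards.

Suppose that the walker is bounded. Start at $(1,\start)$, and let the prover
make true claims and answer each challenge with the normal form of the
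walker's position. Then each challenge leads back to $(1,\start)$. The gates
that the refuter can reach are finite in number, and they form a lock.

Suppose that the walker is unbounded and that $S$ is a lock. Let the prover
keep the token in $S$. A consecutive sequence of return gates cannot repeat a
gate. Otherwise $\mathcal A_j$ would have a non-empty loop whose label is
trivial in $H$, and since $\mathcal A_j$ is trim, some element would have two
normal forms. So every such sequence ends at a start gate. In particular, the
refuter can reach a start gate $(\gamma,\start)$ from anywhere in $S$.

From there, let the refuter choose either $\epsilon$ and accept claims for as
long as they are true. Since $S$ is finite and the walker is unbounded, a
false claim eventually occurs. The token is then at $\gamma h^{(\epsilon)}$,
and the prover has claimed some $R_j$ that does not contain $h$. The refuter
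challenges, and the token arrives at
\[ (\gamma (hr^{-1})^{(\epsilon)},\start) \]
for some $r \in R_j$. Here $hr^{-1} \ne 1$. By alternating $\epsilon$, the
refuter multiplies $\gamma$ by reduced words of $H_0 * H_1$ of every length.
This contradicts the finiteness of $S$.
\end{proof}

We apply the lemma to $\Z^2$ and to the right-angled pentagon group
\[ C = \langle s_1,\ldots,s_5 \mid s_i^2,\ (s_is_{i+1})^2 \quad (i \in \Z/5)
\rangle. \]
For $\Z^2 = \langle a,b \rangle$ we use the normal forms $a^ib^j$. For $C$ we
use the lexicographically first reduced words. Since $C$ is word-hyperbolic,
these words form a prefix-closed automatic structure \cite[Chs.~2--3]{Eps}.
That is, they are a regular language, and for each fixed $g \in C$ the
relation $v = ug$ between normal forms is recognized by a synchronous two-tape
automaton. Relations recognized by synchronous automata are closed under
Boolean operations and quantifiers \cite[\S1.4]{Eps}.

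\begin{lemma}\label{l:walk}
Boundedness of walkers is $\RE$-hard for $H = \Z^2$ and for $H = C$.
\end{lemma}

\begin{proof}
It suffices to simulate a two-counter machine by a walker that stays in place
after the machine halts, with distinct counter values stored as distinct
positions. For $\Z^2$, the position $a^ib^j$ stores $(i,j)$, and the
simulation is immediate.

The Cayley graph of $C$ is the 1-skeleton of the tiling of the hyperbolic
plane by squares, five at each vertex. The normal forms define a spanning
tree $T$. Order the children of each vertex counterclockwise, beginning after
the edge to the parent (or anywhere, at the root). This gives a linear order
$<$ on the sphere $S_n$ of elements of length $n$. To compare two normal
forms, we need only the first letters at which they differ, the preceding
letter, and the parity of that place. (Elements of odd length reverse the
orientation of the plane.) So $<$ is recognized by a synchronous automaton.

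We claim that consecutive elements of $S_n$ lie on a common square. Let $B_n$
be the subgraph spanned by the elements of length at most $n$. The generators
that shorten a given element commute with each other, so there are at most
two of them, and every element has a longer neighbor. Hence every vertex of
$S_n$ is on the unbounded face of $B_n$. Deleting such a vertex does not
disconnect $B_n$, so it occurs just once in the boundary walk of that face.
These vertices are leaves of $T \cap B_n$, so by planarity they occur in the
cyclic order determined by $<$. Between two consecutive ones, the walk passes
only through vertices of $B_{n-1}$. All five edges at each such vertex belong
to $B_n$, so this part of the walk follows a single square. This proves the
claim.

Thus the successor of $u$ in its sphere, if there is one, is $ug$ for some
$g$ of length 2. For each $g$, the set of $u$ with successor $ug$ is regular,
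by the closure properties above. The same holds for predecessors. So a walker
can move along its sphere in either direction.

Let $x = s_1s_3$ and $y = s_1s_4$. In the word $x^iy^j$ with $i,j \ge 0$, no
two adjacent letters commute. It is therefore the only reduced word for its
element, and so it is a normal form. The set $P$ of these elements is
regular, as are its subsets with $i = 0$ and with $j = 0$. If $i < i'$ and
$i+j = i'+j'$, then $x^iy^j$ and $x^{i'}y^{j'}$ have the common prefix
$x^is_1$, of odd length, and continue with $s_4$ and $s_3$ respectively. The
outcome of their comparison is therefore always the same. So on each sphere,
$P$ is ordered monotonically by $i$, in a direction that does not depend on
the sphere.

The walker stores $(i,j)$ as $x^iy^j$. It changes $j$ by multiplying by
$y^{\pm 1}$. It changes $(i,j)$ to $(i \pm 1,j \mp 1)$, whenever both entries
of the result are non-negative, by moving along its sphere until it next
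meets $P$. These moves and the two zero tests simulate a two-counter machine.
\end{proof}

\subsection{Direct products}

The groups of Seifert fibered spaces need a separate argument. Let $F_2$ be
the free group of rank 2.

\begin{lemma}\label{l:direct}
The problem $\Lock(F_2 \times \Z)$ is $\RE$-hard.
\end{lemma}

\begin{proof}
Let $F$ be free on the letters $a$, $b$, and $c_{d,e}$ for $d,e \in
\{-1,0,1\}$. By Lemma~\ref{l:sub}, we can work over $(F * F) \times \Z$.
Given a two-counter machine, call a positive word
\[ a^{m_0}b^{n_0}\ c_{d_1,e_1}\ a^{m_1}b^{n_1} \cdots
c_{d_k,e_k}\ a^{m_k}b^{n_k} \]
\emph{plausible} if $m_0 = n_0 = 0$ and the following holds. When the program
is traced with the zero tests at step $i$ answered according to
$(m_{i-1},n_{i-1})$, step $i$ calls for adding $(d_i,e_i)$ to the counters,
and the program halts after $k$ steps. Plausible words form a regular
language. We call $a^{m_i}b^{n_i}$ a \emph{block}, and we call the integers
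\[ m_i - m_{i-1} - d_i, \qquad n_i - n_{i-1} - e_i \]
the \emph{defects} of the word. The machine halts if and only if some
plausible word has all defects zero.

We describe the rule system as a game with a finite control, played in
rounds. At the start of a round, the refuter chooses one of the two copies of
$F$. The prover spells a plausible word $u$, one letter at a time, and the
position is multiplied by each letter in that copy. The prover then spells an
arbitrary positive word $v$ backwards, and the position is multiplied by the
inverse of each letter. When he declares $v$ finished, the next round starts.

Before each block of $v$ is spelled, the refuter may begin an \emph{audit},
at most once per round. She names a sign $\sigma = \pm 1$ and one of the
letters $a$ and $b$. If she names $a$, then the $\Z$ coordinate of the
position changes by $\sigma$ for each $a$ in this block, by $-\sigma d$ at the
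next letter $c_{d,e}$, and by $-\sigma$ for each $a$ in the block after that.
The rule for $b$ is the same, with $e$ in place of $d$. If $v = u$, the total
change is $\sigma$ times the defect of her choice, or zero if she begins at
the empty block $a^{m_0}b^{n_0}$.

If the machine halts, let the prover always take $u = v$ to be its true
history. Every round has bounded length and ends where it began, so the gates
that can be reached from one start gate form a lock.

Suppose that the machine does not halt and that the prover keeps the token in
a lock. Distinct positive words are distinct in $F$, so he cannot spell
forever, and every round ends. In each full round, $u$ has a non-zero defect.
The refuter plays as if $v$ will equal $u$, and audits this defect with the
sign that makes it positive. The round then multiplies the position by
$(uv^{-1},n)$, where either $uv^{-1} \ne 1$, or else $u = v$ and $n > 0$. She
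switches to the other copy of $F$ after each round of the first kind, and only
then. If there are infinitely many such rounds, the $F * F$ coordinate takes
infinitely many values. If not, the $\Z$ coordinate does. Both contradict the
finiteness of the lock.
\end{proof}

\subsection{Groups of 3-manifolds}

We use four results besides geometrization. Here a \emph{surface group} is
the group of a closed orientable surface of genus at least 2.
\begin{itemize}
\item The group of a closed hyperbolic 3-manifold contains a quasiconvex
surface group (Kahn and Markovic \cite{KM}).
\item If $H$ is a quasiconvex subgroup of infinite index in a non-elementary,
torsion-free hyperbolic group, then that group contains $H * \Z$
(Arzhantseva \cite{Arz}).
\item The group of a compact 3-manifold is virtually polycyclic, or is
acylindrically hyperbolic, or has an infinite cyclic normal subgroup with
acylindrically hyperbolic quotient (Minasyan and Osin \cite{MO}).
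\item If a group with no non-trivial finite normal subgroup has a
non-elementary, cobounded, acylindrical action on a hyperbolic space, and if a
subgroup $H$ has bounded orbits, then the group contains $H * \Z$ (Abbott and
Dahmani \cite[Thm.~2.2]{AD}).
\end{itemize}
By Osin \cite{Osin}, every acylindrically hyperbolic group has an action as in
the last item, and any copy of $\Z^2$ has bounded orbits in it.

\begin{theorem}\label{th:lock}
If $Y$ is as in Theorem~\ref{th:main} and $\Gamma = \pi_1(Y)$, then
$\Lock(\Gamma)$ is $\RE$-hard.
\end{theorem}

\begin{proof}
We first show that $\Gamma$ contains either $F_2 \times \Z$ or $H * \Z$, where
$H$ is $\Z^2$ or a surface group.

Cutting $Y$ along spheres and disks expresses $\Gamma$ as a free product of a
free group, finite groups, and infinite groups $\pi_1(N)$, where $N$ is
irreducible and has incompressible or empty boundary. There is at least one
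such $N$, since $\Gamma$ is not virtually free, and $\pi_1(N)$ is
torsion-free. If $\pi_1(N)$ contains $\Z^2$, let $H$ be such a subgroup.
Otherwise $\pi_1(N)$ is a convex cocompact Kleinian group, by geometrization,
and we let $H$ be a quasiconvex surface subgroup. It is supplied by Kahn and
Markovic if $N$ is closed, and by a boundary component if not.

If $\Gamma = \pi_1(N) * B$ with $1 \ne b \in B$, then $H$ and $bHb^{-1}$
generate their free product, which contains $H * \Z$. So suppose that $\Gamma
= \pi_1(N)$. If $H$ is a surface group, then it has infinite index by
hypothesis, and Arzhantseva's theorem applies. If $H = \Z^2$, we use the
trichotomy of Minasyan and Osin. Its first case is excluded by hypothesis. In
the second case, the theorem of Abbott and Dahmani applies. In the third, the
centralizer of the normal subgroup has index at most 2, and its image in the
quotient contains $F_2$. Lifting this subgroup gives $F_2 \times \Z$.

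If $\Gamma$ contains $F_2 \times \Z$, we are done by Lemmas~\ref{l:sub} and
\ref{l:direct}. Otherwise $\Gamma$ contains $H * \Z$, and hence a free product
of infinitely many copies of $H$. If $H = \Z^2$, we are done by
Lemmas~\ref{l:sub}, \ref{l:free}, and \ref{l:walk}. If $H$ is a surface group,
then it is commensurable with $C$, so $C$ has a finite-index normal subgroup
$C_0$ that embeds in $H$. By the Kurosh subgroup theorem, the kernel of
\[ C * C \to C/C_0 \times C/C_0 \]
is a free product of finitely many copies of $C_0$ and of $\Z$. It therefore
embeds in $\Gamma$, and the same three lemmas apply.
\end{proof}

\subsection{Words}

Let $\mu = (1\,2\,3)$ and $\nu = (3\,4\,5)$. They generate $A_5$ and are
conjugate in it. Fix $\beta \in A_5$ with $\beta^{-1}\mu\beta = \nu$. Let
$\Phi$ be the free group on $t,x_1,\ldots,x_k$. For $Z \subseteq
\{1,\ldots,k\}$, define $\phi_Z:\Phi \to A_5$ by
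\[ \phi_Z(t) = \mu, \qquad \phi_Z(x_i) = \begin{cases} \mu^{-1}\nu & i \in Z \\
1 & i \notin Z, \end{cases} \]
and let $N_Z \subseteq \ker \phi_Z$ be the normal closure of the $x_i$ with $i
\notin Z$.

\begin{lemma}\label{l:word}
Given a family of non-empty subsets of $\{1,\ldots,k\}$, call $Z$
\emph{sufficient} if it contains one of them. One can compute a word $w \in
\Phi$ such that $\phi_Z(w) = \beta$ for every sufficient $Z$, and $w \in N_Z$
for every other $Z$.
\end{lemma}

\begin{proof}
Fix a sufficient $Z$. It is non-empty, so $\phi_Z$ is onto. If $Z'$ is not
sufficient, then $Z \not\subseteq Z'$, so $\phi_Z(N_{Z'}) \ne 1$. If $Z' \ne
Z$ is sufficient, then $\ker \phi_Z$ and $\ker \phi_{Z'}$ are distinct maximal
normal subgroups, so $\phi_Z(\ker \phi_{Z'}) \ne 1$. Since $A_5$ is simple,
$\phi_Z$ maps each of these groups $N_{Z'}$ and $\ker \phi_{Z'}$ onto $A_5$.

If two normal subgroups map onto $A_5$, then so does their intersection,
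because it contains their commutator and $A_5$ is perfect. So some $w_Z$ in
the intersection of all of these subgroups has $\phi_Z(w_Z) = \beta$. The
product of the $w_Z$ over all sufficient $Z$ is the required word. Both
conditions can be checked, so a suitable word can be found by search.
\end{proof}

The empty set is never sufficient, so $w(t;1,\ldots,1) = 1$.

\section{The reduction}

\subsection{Description of input}\label{s:input}

We fix a triangulation of $Y$ and give $K$ as an edge cycle in an iterated
barycentric subdivision. Since we impose no time bounds, other standard
descriptions would do as well. By geometrization, $\Gamma = \pi_1(Y)$ has a
solvable word problem. So we can test whether $K$ is null-homotopic, and we can
construct any compact part of $\tY$.

We can also decide whether a given finite link $L \subset \tY$ is trivial. By
prime decomposition and geometrization, the interior of $\tY$ is assembled,
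along spheres and in the pattern of a tree, from punctured copies of $\R^3$
and $S^3$. So $L$ lies in the interior of a compact punctured 3-sphere, which
can be found by search. By an innermost circle argument, $L$ is trivial in
$\tY$ if and only if it is trivial there, and this is decidable
\cite{Haken,HLP}. By testing the finite sublinks of $\tK$ in turn, we see that
finite triviality is in $\coRE$.

\subsection{The knot}\label{s:knot}

Let $V = \Gamma \times Q$ be a rule system. The \emph{inputs} of a gate are the
members of its options. We number them equivariantly, and we let $w_q$ be the
word that Lemma~\ref{l:word} provides for the options of a gate with state
$q$. We now construct a knot $K \subset Y$. Each step can be carried out
algorithmically in the PL category.

\emph{Slabs and boxes.} A \emph{slab} is a thickened disk $D \times [0,1]$.
Its \emph{faces} are $D \times 0$ and $D \times 1$, and its \emph{rim} is the
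annulus $\partial D \times [0,1]$. A \emph{box} is a ball $\Delta \times
[0,1]$, where $\Delta$ is a disk in the plane and the second coordinate is
called height. For a gate with $k$ inputs, we mark disjoint thin rectangles
$\rho_0,\ldots,\rho_k \subset \Delta$. Each meets $\partial \Delta$ in one of
its short sides, and we call the opposite short side $\sigma_i$. A slab
\emph{occupies wall $i$} if $\rho_i \times [0,1]$ is a component of its
intersection with the box, with $\sigma_i \times [0,1]$ in its rim and the two
long sides in its two faces.

For each $q \in Q$, choose a small ball in $Y$, with these balls disjoint. In
the ball, place a box and $k+1$ disjoint slabs, one occupying each wall. Call
the slab at wall 0 the \emph{main slab}. Choose a lift of the ball to $\tY$,
and assign its $\gamma$-translate to the gate $(\gamma,q)$.

Suppose that the $i$th input of $(1,q)$ is $(g,q')$. In $Y$, join the slab at
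wall $i$ of $q$ to the main slab of $q'$, rim to rim, by a thin slab that
follows an arc. Choose the arc so that it lifts to an arc from the ball of
$(1,q)$ to the ball of $(g,q')$. We can make all of these arcs disjoint from
each other, from the boxes, and (except at their ends) from the slabs.

Each main slab has now grown into a larger slab. In $\tY$, each gate $v$ has a
slab and a box. The slabs are disjoint from each other, and so are the boxes.
Wall 0 of the box of $v$ is occupied by the slab of $v$, and wall $i$ by the
slab of the $i$th input of $v$. There are no other intersections. Let $A_v$ be
the rim of the slab of $v$. Let $v'$ and $v''$ be the boundaries of its faces 0
and 1, where the faces are oriented as parts of the boundary of the slab. These
circles form an unlink.

\emph{Bands.} In each box, first take a band from $v'$ to $v''$ that is a
strip of $A_v$, pushed slightly out of the slab. We arrange that between
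heights $1/3$ and $2/3$ it is a thin vertical strip, centered over a point $p
\in \Delta$ near $\sigma_0$. We call this the \emph{straight band}. Surgery on
$v' \cup v''$ along it gives, up to a small isotopy, the boundary of the disk
that remains when the strip is removed from $A_v$.

Next, take the following loops based at $p$ in
\[ \Delta^* = \Delta \setminus (\partial\sigma_0 \cup \sigma_1 \cup \cdots \cup
\sigma_k). \]
For $i \ge 1$, the simple loop $\xi_i$ encircles $\sigma_i$. It enters $\rho_i$
through face 0 and leaves through face 1. The loop $\tau$ enters $\rho_0$
through $\sigma_0$ and leaves through face 0. None of these loops meets any
other rectangle. Let
\[ \omega = w_q(\tau;\xi_1,\ldots,\xi_k):[1/3,2/3] \to \Delta^*. \]
We alter the straight band by translating its cross section at height $s$
horizontally, from $p$ to $\omega(s)$. The new band is embedded, because this
part of it is monotone in height. If it is thin enough, it misses the circles
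and the rims at walls $1,\ldots,k$. We do surgery on $v' \cup v''$ along the
new band.

In $Y$, this gives a link with one component for each $q \in Q$. Finally, we
fuse these components into a knot $K$ by $|Q|-1$ \emph{joining bands} that
respect orientations. The joining bands miss the boxes. They meet the slabs
only at their ends, which lie in one short arc of each circle $v'$, away from
the boxes.

The knot $K$ is obtained from an unlink by fusion along a tree of bands, so it
is null-homotopic. Each component of $\tK$ involves one gate of each state. If
$L$ is a finite sublink of $\tK$, let $U(L) \subset V$ be the set of gates that
it involves. Every finite subset of $V$ is contained in some $U(L)$.

\subsection{Proof of the main result}

We need the group of a ribbon surface. Let $X$ be a simply connected
3-manifold. Let $L \subset X$ be obtained by oriented band surgeries from a
finite unlink with disjoint oriented spanning disks. Take a generator $t_i$ for
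each disk. For a band from circle $i$ to circle $j$, take the relation $t_j =
w^{-1}t_iw$, where $w$ records the disks that the core of the band crosses, in
order and with signs. Then $\pi_1(X \setminus L)$ surjects onto the group so
presented. Indeed, the exterior of the ribbon surface in $X \times [0,1]$ is
built from a collar of $X$, with a 1-handle for each disk and a 2-handle for
each band. From the other end, it is built from the exterior of $L$ with
handles of index at least 2. (See Gordon \cite[Lem.~3.1]{Gordon}.)

\begin{proposition}\label{p:main}
A finite sublink $L \subset \tK$ is trivial if and only if $U(L)$ contains no
lock.
\end{proposition}

\begin{proof}
Suppose that $U = U(L)$ contains no lock. Then we can list its gates as
$v_1,\ldots,v_n$ so that $\{v_j,\ldots,v_n\}$ does not support $v_j$. We
simplify $L$ by isotopy, one gate at a time. Before step $j$, the circles and
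band of each earlier gate have become the boundary of a small disk, which lies
outside of the boxes and carries the ends of the joining bands. The rest of $L$
has not moved.

Let $v = v_j$ have state $q$, and let $Z$ index those inputs of $v$ that lie in
$\{v_j,\ldots,v_n\}$. The only other strands of $L$ in the box of $v$ are at
wall 0 and at the walls in $Z$. The set $Z$ is not sufficient, so $w_q \in
N_Z$. Hence $\omega$ is null-homotopic in
\[ \Delta \setminus \Bigl(\partial\sigma_0 \cup \bigcup_{i \in Z}
\sigma_i\Bigr). \]
A based null-homotopy gives a height-preserving isotopy, inside the box, from
the band of $v$ to the straight band. (We first make the band thinner if
necessary.) Now the circles and band of $v$ form the boundary of a disk in
$A_v$. The interior of this disk misses $L$, because the bands of the other
gates miss $A_v$. We shrink the disk within itself to a small disk that
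carries the ends of the joining bands. This completes step $j$.

After step $n$, the link $L$ is the boundary of a family of disjoint disks
connected by a forest of bands. So it is trivial.

Now suppose that $U$ contains a lock. Let $G$ be the group of the ribbon
surface of $L$. It has generators $t'_v$ and $t''_v$ for $v \in U$, which we
read when leaving the slab of $v$ through face 0 and face 1, respectively. Put
$x_u = (t'_u)^{-1}t''_u$ for $u \in U$, and $x_u = 1$ for $u \notin U$. The
relations of $G$ are $t'_u = t'_v$ for each joining band, and
\begin{equation}\label{e:rel}
t''_v = w_v^{-1}t'_vw_v, \qquad w_v = w_q(t'_v;x_{u_1},\ldots,x_{u_k}),
\end{equation}
for each $v \in U$ with state $q$ and inputs $u_1,\ldots,u_k$.

Let $L$ have $c$ components. Choose any element of $A_5$ for each component,
and send all generators of that component to it. Every $x_u$, and hence every
$w_v$, goes to 1, so the relations hold. This gives $60^c$ homomorphisms $G \to
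A_5$.

We find one more. Let $S$ be the union of all locks in $U$. It is the largest
lock in $U$, so a gate of $U$ lies in $S$ if and only if $S$ supports it. Set
\[ t'_v \mapsto \mu, \qquad t''_v \mapsto \begin{cases} \nu & v \in S \\
\mu & v \notin S. \end{cases} \]
Then $w_v \mapsto \phi_Z(w_q)$, where $Z$ indexes the inputs of $v$ that lie in
$S$. By Lemma~\ref{l:word}, this value is $\beta$ if $v \in S$ and 1 if not. So
\eqref{e:rel} holds. This homomorphism is not among the earlier ones, because
$S$ is non-empty.

Thus $\pi_1(\tY \setminus L)$ has more than $60^c$ homomorphisms to $A_5$. It
is therefore not free of rank $c$, and $L$ is not trivial.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Finite triviality is in $\coRE$ by Section~\ref{s:input}. From a rule system
over $\pi_1(Y)$, Section~\ref{s:knot} computes a null-homotopic knot $K$. By
Proposition~\ref{p:main}, $\tK$ is finitely trivial if and only if the system
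has no lock. By Theorem~\ref{th:lock}, that condition is $\coRE$-hard.
\end{proof}

\section{Bounds and open problems}

When $\tK$ is not finitely trivial, a non-trivial sublink is a certificate of
the fact. No system of certificates can have a computable length bound, since
exhaustive search would then decide the problem. Even the number of components
needed is out of reach.

\begin{theorem}\label{th:bound}
Let $Y$ be as in Theorem~\ref{th:main}, and let $f$ be a computable function.
Then there is a null-homotopic knot $K \subset Y$, with a description of some
length $\ell$, such that $\tK$ has a non-trivial finite sublink but all of its
sublinks with at most $f(\ell)$ components are trivial.
\end{theorem}

\begin{proof}
Suppose not. By Proposition~\ref{p:main}, a rule system over $\pi_1(Y)$ with a
lock would have one with at most $f(\ell)|Q|$ gates, where $\ell$ is the length
of the description of its knot. A minimal lock is connected in the locally
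finite graph that joins each gate to its inputs. So there would be a
computable finite list of candidates, up to translation, and we could test
them with the word problem. This contradicts Theorem~\ref{th:lock}.
\end{proof}

The finite sublinks in our examples are ribbon links. So no concordance
invariant, and in particular no Milnor invariant, detects their knottedness.

The most natural case that Theorem~\ref{th:main} omits is $Y = T^2 \times
[0,1]$, where $\tK$ is a doubly periodic link in $\R^3$. The free product in
Lemma~\ref{l:free} served only to replace an origin, and we can instead mark
one.

\begin{theorem}\label{th:defect}
Finite triviality is undecidable for links in $\R^3$ that have closed
components and are obtained from a doubly periodic link by changing it inside
one ball.
\end{theorem}

\begin{proof}
Given a walker on $\Z^2$, form the gates of Lemma~\ref{l:free} over $\Gamma =
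\Z^2$, with $\epsilon = 0$ only. Then remove the option of every start gate
other than the one at the origin. If the walker is bounded, the truthful
strategy still gives a lock. If it is unbounded, then from any lock the refuter
can reach a start gate, and then a second one at a different position. One of
the two has no option, so there is no lock.

Build the link of Section~\ref{s:knot} for $Y = T^2 \times [0,1]$, using the
trivial word at the start gates away from the origin. It differs from a doubly
periodic link only inside one box. The proof of Proposition~\ref{p:main} does
not use equivariance, so this link is finitely trivial if and only if the
walker is unbounded. Now apply Lemma~\ref{l:walk}.
\end{proof}

We end with two questions. Is finite triviality decidable when $Y$ is a
thickened torus, or a thickened surface of higher genus? Our method needs a
non-free group inside a free product, or else a copy of $F_2 \times \Z$, and the
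groups of these manifolds have neither. Is it decidable when $Y$ is a solid
torus? This amounts to asking for a computable bound on the number of
consecutive components of a singly periodic link that must be tested.

\end{document}
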